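\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mb}[1]{\overline{\mathrm{M}}_{0,#1}}
\newcommand{\Mo}[1]{\mathrm{M}_{0,#1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cut}{\mathrm{cut}}

\begin{document}

\title{Projectivity of modular compactifications and the nef cone of $\Mb{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

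\begin{abstract}
We study which of Smyth's modular compactifications of $\Mo{n}$ are projective. For the smooth ones we give a complete combinatorial criterion. For the general ones, taken up to normalization, we prove that the question contains the entire nef cone problem: every divisor on $\Mb{m}$ determines an explicit sequence of modular compactifications, and they are all projective if and only if the divisor is nef. Combined with Alexeev's disproof of the F-conjecture, this shows that F-curves do not detect projectivity. The main tool is a gluing theorem, which says that minimizing a submodular function over marked points preserves the semiampleness of the associated divisor.
\end{abstract}

\maketitle

\section{Introduction}

The space $\Mo{n}$ of $n$ distinct points on a line has a great many compactifications that are moduli spaces of curves, and all of them are known. Smyth \cite{Smy13} indexed them by \emph{extremal assignments}. Such an assignment $Z$ selects a proper subset of the vertices of each stable $n$-labeled tree, in a way compatible with edge contractions. Collapsing the selected components of a stable curve defines a birational morphism
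\[
\pi_Z:\Mb{n}\to\Mb{n}(Z)
\]
onto a proper algebraic space.

Only the projective ones among these spaces take part in Mori's program for $\Mb{n}$. Hassett's weighted spaces \cite{Has03} and the Veronese quotients \cite{GJM13} are projective. Moon, Summers, von Albade and Xie \cite{MSvAX18} analyzed the combinatorics of extremal assignments and found a sufficient condition for projectivity in the smooth case. They also found three non-projective examples, by checking with a computer that the following necessary condition fails.

\begin{definition}
A \emph{supporting divisor} for $Z$ is a $\QQ$-divisor on $\Mb{n}$ that has degree zero on the F-curves contracted by $\pi_Z$ and positive degree on all other F-curves. We call $Z$ \emph{F-projective} if it has a supporting divisor.
\end{definition}

\begin{question}\label{que:main}
For which $Z$ is $\Mb{n}(Z)$ projective? Is it enough that $Z$ be F-projective?
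\end{question}

The purpose of this paper is to settle Question \ref{que:main} for smooth models, and to show that for singular models it is as hard as describing the nef cone. We work over $\CC$. As in \cite[Remark 10.2]{MSvAX18}, \emph{we always replace $\Mb{n}(Z)$ by its normalization}.

\subsection{Smooth models and weights}

A smooth extremal assignment is encoded by its \emph{contraction indicator} $\cC$, the family of sets of markings that are allowed to collide. Let $\cC_{\ge3}$ consist of its members with at least three elements.

\begin{theorem}\label{thm:smooth}
For a smooth extremal assignment $Z$ with contraction indicator $\cC$, the following are equivalent.
\begin{enumerate}
\item $\Mb{n}(Z)$ is projective.
\item $Z$ is F-projective.
\item There are positive rational numbers $w_1,\dots,w_n$ such that $\sum_{p\in B}w_p<\sum_{p\notin B}w_p$ for every $B\in\cC_{\ge3}$.
\item There is no list $B_1,\dots,B_r\in\cC_{\ge3}$, with $r\ge1$ and repetitions allowed, such that every label lies in at least $r/2$ of its terms.
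\item $Z$ is equivalent to a smooth extremal assignment contained in a weight assignment.
\end{enumerate}
\end{theorem}

The implication (5) $\Rightarrow$ (1) is the sufficient condition of \cite{MSvAX18}. The new part is (2) $\Rightarrow$ (3). Thus a smooth modular compactification is projective exactly when it admits a reduction map to one of Hassett's spaces.

\subsection{Singular models and the nef cone}

Our main result shows that the general case is very different. Recall that a divisor is \emph{F-nef} if it has nonnegative degree on every F-curve.

\begin{theorem}\label{thm:main}
To every $\QQ$-divisor $D$ on $\Mb{m}$ one can attach explicit extremal assignments $Z_3,Z_5,Z_7,\dots$, with $Z_k$ of order $km$, such that the following are equivalent.
\begin{enumerate}
\item $D$ is nef.
\item $\Mb{km}(Z_k)$ is projective for every $k$.
\item $\Mb{km}(Z_k)$ is projective for infinitely many $k$.
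\end{enumerate}
Likewise, $D$ is F-nef if and only if $Z_k$ is F-projective for every $k$, if and only if $Z_k$ is F-projective for infinitely many $k$.
\end{theorem}

It was observed in \cite[Sections 8 and 10]{MSvAX18} that, for a fixed $n$, modular compactifications miss many projective contractions. Theorem \ref{thm:main} says that when $n$ varies they nevertheless determine every nef cone. Indeed, the bare list of the projective ones does.

Alexeev recently proved that in characteristic zero there are F-nef divisors on $\Mb{m}$ that are not nef, for all large $m$ \cite[Corollary 1.2]{Ale26a}. So the second part of Question \ref{que:main} has a negative answer.

\begin{corollary}\label{cor:Ftest}
There is an F-projective extremal assignment $Z$ such that $\Mb{n}(Z)$ is not projective.
\end{corollary}

This corollary is the only place where we use Alexeev's theorem. Corollary \ref{cor:Pixton} shows that the natural sufficient condition, by base point free systems of boundary divisors, is not a criterion either.

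\subsection{A gluing theorem for semiample divisors}

To prove that $\Mb{km}(Z_k)$ is projective, we have to produce semiample divisors from a nef divisor about which nothing else is known. Our method may be of independent interest.

A \emph{split function} on a finite set $S$ is a function $g:2^S\to\QQ$ with $g(\emptyset)=0$ and $g(X)=g(X^c)$. Following Fedorchuk \cite{Fed14}, up to sign, we attach to it the class
\[
D(g):=\sum_{|X|,|X^c|\ge2}g(X)D_X-\sum_{p\in S}g(p)\psi_p
\]
on $\Mb{S}$, where each boundary divisor $D_X=D_{X^c}$ occurs once. The function $g$ is \emph{submodular} if $g(X)+g(X')\ge g(X\cap X')+g(X\cup X')$ for all $X,X'$.

\begin{theorem}\label{thm:gluing}
Let $h$ be a submodular split function on $S\sqcup Y$, where $|S|\ge4$. Define a split function on $S$ by
\[
\bar h(X):=\min_{I\subset Y}h(X\cup I).
\]
If $D(h)$ is semiample (resp.\ nef, F-nef) on $\Mb{S\sqcup Y}$, then $D(\bar h)$ is semiample (resp.\ nef, F-nef) on $\Mb{S}$.
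\end{theorem}

Special functions of this shape have appeared before. Minimum cuts in a network are the entropy vectors of \cite{BNO+15}, and for them the F-inequality is the monogamy of mutual information of \cite{HHM13}. Alexeev's distance functions \cite[Section 2.5]{Ale26b} are minima of a similar kind, used there to produce F-nef divisors. The point of Theorem \ref{thm:gluing} is that it transports actual sections. Its proof uses the classical principle that a vector of minimal norm in its orbit over a valued field has semistable reduction (see \cite{Bur92}).

\subsection{Further works}

The examples in Corollary \ref{cor:Ftest} have very large order, because the examples in \cite{Ale26a} do. We do not know the smallest possible order. We also leave open whether Theorem \ref{thm:main} holds with $S_n$-invariant assignments.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects facts on divisors and extremal assignments. We prove Theorem \ref{thm:gluing} in Section \ref{sec:gluing}, Theorem \ref{thm:smooth} in Section \ref{sec:smooth}, and Theorem \ref{thm:main} in Section \ref{sec:main}. The last section contains examples.

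\subsection*{Notation}

\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and moduli spaces have at least four markings unless they occur as factors of a stratum.
\item We abbreviate $\{p\}$ by $p$ and $X\cup\{p,q\}$ by $Xpq$. For numbers $w_p$ we put $w(X)=\sum_{p\in X}w_p$.
\item A \emph{split} of $S$ is an unordered pair $\{X,X^c\}$ of nonempty sets, named by either side. It is \emph{stable} if both sides have at least two elements.
\item Deleting a vertex $v$ from a stable tree divides the labels into the \emph{branches} of $v$. They form a set partition $P_v$.
\item Statement numbers in \cite{MSvAX18} refer to the arXiv version of August 2015.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Divisors and split functions}

For $p\ne q$ in $S$, let $\cut_{pq}(X)$ be $1$ if $X$ contains exactly one of $p,q$, and $0$ otherwise. A \emph{cut function} is a $\QQ$-linear combination of these. For a set partition $P$ of $S$, let $\iota_P:\Mb{P}\to\Mb{S}$ be the map that attaches a fixed tail for each block with more than one element.

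We use the following standard facts (\cite{Kee92,KM13,Fed14}; see also \cite[Section 2]{FM25}).
\begin{enumerate}
\item The map $g\mapsto D(g)$ is onto $\mathrm{Pic}(\Mb{S})_\QQ$, and its kernel is the space of cut functions.
\item The degree of $D(g)$ on the F-curve $F_{A,B,C,E}$ is
\[
g(A\cup B)+g(A\cup C)+g(B\cup C)-g(A)-g(B)-g(C)-g(E).
\]
\item The pullback of $D(g)$ under a forgetful map to $\Mb{S}$ is given by $X\mapsto g(X\cap S)$. The class $\iota_P^*D(g)$ is given by the restriction of $g$ to unions of blocks of $P$.
\item The closed stratum of a tree $G$ is $\prod_v\Mb{P_v}$. The restriction of a divisor $N$ to it is the sum of the pullbacks of the classes $\iota_{P_v}^*N$.
\end{enumerate}

\begin{definition}
A split function $g$ is \emph{normalized} if $g(pq)=g(p)+g(q)$ for all $p\ne q$.
\end{definition}

\begin{lemma}\label{lem:normalized}
Every class $N$ equals $D(g)$ for a unique normalized $g$. If $S=X\sqcup\{p\}\sqcup\{q\}\sqcup X'$, then
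\begin{equation}\label{eqn:second}
g(Xp)+g(Xq)-g(X)-g(Xpq)=N\cdot F_{p,q,X,X'},
\end{equation}
where the right side means $0$ when $X$ or $X'$ is empty. In particular, if $N$ is F-nef then $g$ is submodular.
\end{lemma}

\begin{proof}
The quantity $g(p)+g(q)-g(pq)$ equals $2$ for $g=\cut_{pq}$ and vanishes for all other $\cut_{rs}$. This gives the first claim. Formula \eqref{eqn:second} follows from fact (2) and the normalization. Nonnegativity of its left side for all $X,p,q$ is the local form of submodularity.
\end{proof}

Every submodular split function satisfies
\begin{equation}\label{eqn:lipschitz}
0\le g(X)\le\sum_{p\in X}g(p),\qquad |g(Xp)-g(X)|\le g(p).
\end{equation}
These follow from subadditivity and the symmetry $g(X)=g(X^c)$.

\subsection{Extremal assignments}

An extremal assignment $Z$ gives a subset $Z(G)\subsetneq V(G)$ for every stable $n$-labeled tree $G$. When a connected set of vertices is contracted to one vertex, the new vertex must be assigned exactly when all the old ones are. Hence whether $v$ is assigned depends only on $P_v$. An intersection of extremal assignments is extremal.

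Collapsing the assigned components creates singularities without moduli. So on the open stratum of $G$, the map $\pi_Z$ remembers precisely the unassigned components with their special points \cite[Proposition 3.9, Remark 3.11]{MSvAX18}. We use this in the following form.
\begin{quote}
$(\ast)$ Let $C\subset\Mb{n}$ be an irreducible curve whose general point has dual graph $G$. Then $\pi_Z$ contracts $C$ if and only if $C\to\Mb{P_v}$ is constant for every $v\notin Z(G)$.
\end{quote}
In particular, an F-curve is contracted exactly when its four-valent vertex is assigned. Some F-curve is not contracted, since otherwise all vertices of a trivalent tree would be assigned. Thus a supporting divisor is nonzero.

\begin{lemma}\label{lem:projective}
$\Mb{n}(Z)$ is projective if and only if some semiample $\QQ$-divisor $N$ on $\Mb{n}$ has degree zero on exactly those irreducible curves that $\pi_Z$ contracts. Such an $N$ is a nef supporting divisor.
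\end{lemma}

\begin{proof}
If $\Mb{n}(Z)$ is projective, pull back an ample divisor. Conversely, let $\Mb{n}\to W$ be the contraction defined by $N$. It is birational, because it contracts no curve meeting $\Mo{n}$. Let $\Gamma$ be the image of $\Mb{n}$ in $W\times\Mb{n}(Z)$. Neither projection of $\Gamma$ contracts a curve. So both are finite and birational with normal target, and hence are isomorphisms.
\end{proof}

A \emph{contraction indicator} is a family $\cC$ of sets $B\subset[n]$ with $2\le|B|\le n-2$, closed under passing to subsets of size at least two, in which no two members have union $[n]$. It defines an extremal assignment: $v$ is assigned if the complement of one of its branches lies in $\cC$. These are the \emph{smooth} extremal assignments. Their models are smooth, and they account for all smooth models \cite[Proposition 7.7, Theorem 7.8]{MSvAX18}. See \cite{BB24} for the corresponding spaces in all genera.

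For rational weights $0<a_p\le1$ with $a([n])>2$, the sets $B$ with $|B|\ge 2$ and $a(B)\le1$ form the contraction indicator of a \emph{weight assignment}. Two extremal assignments are \emph{equivalent} if they differ only in isolated trivalent vertices. They then have isomorphic models \cite[Proposition 3.16]{MSvAX18}.

\section{Gluing theorem for semiample divisors}\label{sec:gluing}

In this section we restate semiampleness as an identity over a valued field, and then prove Theorem \ref{thm:gluing}.

\subsection{A valuative criterion}

Let $K$ be the field of complex Puiseux series in $t$, with $\log|t|=-1$. For a complex vector space $U$ and $u\in U\otimes K$, let $\|u\|$ be the largest absolute value of a coordinate of $u$. This does not depend on the choice of a basis of $U$.

A \emph{configuration} is a tuple $x\in(K^2)^S$ such that all determinants $[x_p,x_q]$ with $p\ne q$ are nonzero. It defines an arc in $\Mb{S}$, with a limit curve $C_x$ whose dual graph we call $G_x$. For a stable split $X$, let $\ell_X(x)\ge0$ be the order of vanishing of a local equation of $D_X$ along the arc. It is positive exactly when $X$ is an edge of $G_x$.

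There are unique rational numbers $\ell_p(x)$, attached to the unstable splits, such that
\begin{equation}\label{eqn:tree}
2\log|[x_p,x_q]|=\sum_X\cut_{pq}(X)\,\ell_X(x),
\end{equation}
where the sum runs over all splits. Indeed, let $\varepsilon_{pq}$ be the left side minus the sum over the stable splits. The cross ratio $[x_p,x_q][x_r,x_s]/([x_p,x_r][x_q,x_s])$ has simple zeros on the $D_X$ separating $pq$ from $rs$, and simple poles on those separating $pr$ from $qs$. Hence $\varepsilon_{pq}+\varepsilon_{rs}=\varepsilon_{pr}+\varepsilon_{qs}$, which says that $\varepsilon_{pq}=\ell_p+\ell_q$ for unique numbers $\ell_p$.

For a split function $g$, put
\[
\langle g,x\rangle:=\frac12\sum_X g(X)\,\ell_X(x).
\]
This is invariant under $\SL_2(K)$, and $\langle\cut_{pq},x\rangle=\log|[x_p,x_q]|$.

\begin{lemma}\label{lem:criterion}
$D(g)$ is semiample if and only if there are an integer $d>0$ and $\SL_2$-invariant functions $\Phi_1,\dots,\Phi_r$ with the following properties. They are regular on the set of pairwise independent vectors in $(\CC^2)^S$, they are homogeneous of degree $d\,g(p)$ in $x_p$, and
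\begin{equation}\label{eqn:criterion}
\max_\alpha\log|\Phi_\alpha(x)|=d\,\langle g,x\rangle
\end{equation}
for every configuration $x$. If $g$ is submodular, such functions are polynomials.
\end{lemma}

\begin{proof}
Adding a cut function to $g$ amounts to multiplying suitable powers of the $\Phi_\alpha$ by a Laurent monomial in the determinants. So for the equivalence we may assume that all $g(p)=0$. The $\Phi_\alpha$ are then regular functions on $\Mo{S}$, and $D(g)=\sum g(X)D_X$. Taking powers, we may assume that $dg/2$ is integral.

A function $\Phi$ is a section of $\cO(\frac d2D(g))$ if and only if $\log|\Phi(x)|\le d\langle g,x\rangle$ for all $x$. Equality holds at $x$ exactly when the section does not vanish at $C_x$. Every point of $\Mb{S}$ is of the form $C_x$, so the equivalence follows.

For the last claim, take an arc of unit vectors that crosses the hypersurface $[x_p,x_q]=0$ transversally at a general point. Then $\ell_{pq}=1$, $\ell_p=\ell_q=-1$, and all other $\ell_X$ vanish. If $g$ is submodular, then $\langle g,x\rangle\le0$, so $\Phi_\alpha$ has no pole on this hypersurface.
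\end{proof}

\subsection{Proof of the gluing theorem}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
A partial minimum of a submodular split function is again one. By induction we may therefore assume that $Y=\{y\}$, so that $\bar h(X)=\min(h(X),h(Xy))$. We also write $y$ for the vector with this label. In Steps 1--4 we assume that $D(h)$ is semiample.

\textsf{Step 1.} We may assume that $\bar h(p)=h(p)$ for all $p\in S$.

Call $X\subset S$ \emph{preferred} if $h(Xy)<h(X)$. By submodularity, a superset of a preferred set is preferred. By symmetry, $X$ and $S\setminus X$ are not both preferred. Hence any two preferred sets meet.

If a singleton $\{p\}$ is preferred, then the minimum defining $\bar h$ is always attained by putting $y$ on the side of $p$. In that case $D(\bar h)$ is the restriction of $D(h)$ to $D_{py}\cong\Mb{S}$, which is semiample.

\textsf{Step 2.} For a configuration $x$ indexed by $S$ and a general $y\in\CC^2$, we have $\langle h,(x,y)\rangle\ge\langle\bar h,x\rangle$.

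Write $\ell'$ for $\ell(x,y)$. For each split $X$ of $S$ we have $\ell_X(x)=\ell'_X+\ell'_{Xy}$. For stable splits this holds because $D_X$ pulls back to $D_X+D_{Xy}$. For the others it follows from the uniqueness in \eqref{eqn:tree}. Therefore
\begin{equation}\label{eqn:difference}
\begin{split}
2\langle h,(x,y)\rangle-2\langle\bar h,x\rangle
={}&h(y)\,\ell'_y+\sum_X\bigl(h(X)-\bar h(X)\bigr)\ell'_X\\
&+\sum_X\bigl(h(Xy)-\bar h(X)\bigr)\ell'_{Xy}.
\end{split}
\end{equation}
Here we pick one side $X$ of each split of $S$, taking the singleton side of an unstable split. By Step 1 the coefficient of each $\ell'_p$ is zero, so all terms in the two sums are nonnegative.

Consider the vertex of $G_{(x,y)}$ that carries $y$, and choose $p,q\in S$ in two different branches of it. The only split of this tree that separates $y$ from both $p$ and $q$ is $\{y\}$. Since $y$ is general, $|[y,x_p]|=\|x_p\|$. So \eqref{eqn:tree} gives
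\begin{equation}\label{eqn:leg}
\ell'_y=\log\frac{\|x_p\|\,\|x_q\|}{|[x_p,x_q]|}\ge0.
\end{equation}
As $h(y)\ge0$, the claim follows.

\textsf{Step 3.} Equality holds in Step 2 for some $\SL_2(K)$-translate of $x$.

Each edge of $G_x$ divides the tree into two subtrees. Those subtrees whose label sets are preferred meet pairwise. By the Helly property of subtrees of a tree, they have a common vertex $v$. For every edge, the minimum defining $\bar h$ is then attained by putting $y$ on the side of $v$.

Translate $x$ so that three points from different branches of $v$ go to $0,1,\infty$. Now $x_p$ and $x_q$ have the same reduction in $\PP^1(\CC)$ exactly when $p$ and $q$ lie in the same branch of $v$. For general $y$, the curve $C_{(x,y)}$ is $C_x$ with a new marked point on the component $v$. So both sums in \eqref{eqn:difference} vanish, and $\ell'_y=0$ by \eqref{eqn:leg}.

\textsf{Step 4.} $D(\bar h)$ is semiample.

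Let $\Phi_1,\dots,\Phi_r$ and $d$ be given by Lemma \ref{lem:criterion} for $h$. Let $U$ be the space of $r$-tuples of binary forms of degree $d\,h(y)$. Define an $\SL_2$-equivariant polynomial map $u:(\CC^2)^S\to U$ by
\[
u(x):=\bigl(\Phi_1(x,\cdot),\dots,\Phi_r(x,\cdot)\bigr).
\]
For a configuration $x$ and a general $y\in\CC^2$, we have $\|u(x)\|=\max_\alpha|\Phi_\alpha(x,y)|$. By Steps 2 and 3,
\begin{equation}\label{eqn:norm}
\log\|u(x)\|\ge d\,\langle\bar h,x\rangle,
\end{equation}
with equality somewhere on each $\SL_2(K)$-orbit.

Suppose that equality holds at $x$. Write $u(x)=c\,u_0$ with $c\in K$ and $\|u_0\|=1$. We claim that the reduction $\bar u_0\in U$ is not in the null cone. Otherwise, by the Hilbert--Mumford criterion \cite{MFK94}, there is a one-parameter subgroup $\lambda$ of $\SL_2(\CC)$ for which $\bar u_0$ has only positive weights. The components of $u_0$ of nonpositive weight then have norm less than $1$. So $\|\lambda(t^\epsilon)u_0\|<1$ for small rational $\epsilon>0$. This contradicts \eqref{eqn:norm} at $\lambda(t^\epsilon)x$.

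Choose invariants $f_1,\dots,f_s\in\CC[U]^{\SL_2}$, homogeneous of a common degree $b>0$, whose zero set is the null cone. By the claim, $\max_j|f_j(u_0)|=1$. Hence
\[
\max_j\log|f_j(u(x))|=bd\,\langle\bar h,x\rangle.
\]
Both sides are $\SL_2(K)$-invariant, so this holds for every configuration. The functions $f_j\circ u$ are invariant polynomials of degree $bd\,h(p)=bd\,\bar h(p)$ in $x_p$. Lemma \ref{lem:criterion} shows that $D(\bar h)$ is semiample.

\textsf{Step 5.} The nef and F-nef cases.

Let $D(h)$ be nef, and let $h'$ be the normalized function of an ample divisor. For rational $\epsilon>0$, the function $h+\epsilon h'$ is submodular and defines an ample divisor. Apply the semiample case and let $\epsilon\to0$.

Let $D(h)$ be F-nef, and let $S=A\sqcup B\sqcup C\sqcup E$. Restrict $h$ to unions of the five blocks $A,B,C,E,\{y\}$. We obtain a submodular function whose divisor on the del Pezzo surface $\Mb{5}$ is F-nef, and therefore semiample. The semiample case gives $D(\bar h)\cdot F_{A,B,C,E}\ge0$.
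\end{proof}

\begin{example}
If $h$ is a nonnegative combination of the $\cut_{pq}$, then $D(h)=0$. So the minimum cut function of any network with terminal set $S$ defines a semiample divisor. A star with capacities $w_p$ gives $\bar h(X)=\min(w(X),w(X^c))$. When every $w_p<w(S)/2$, this divisor defines the contraction to $(\PP^1)^S/\!/_w\,\SL_2$.
\end{example}

\section{Smooth extremal assignments}\label{sec:smooth}

In this section we prove Theorem \ref{thm:smooth}. The weights will be the values at singletons of the normalized function of a supporting divisor.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Lemma \ref{lem:projective} gives (1) $\Rightarrow$ (2), and \cite[Corollary 7.13, Proposition 3.16]{MSvAX18} gives (5) $\Rightarrow$ (1).

\textsf{Step 1.} (2) $\Rightarrow$ (3).

Let $g$ be the normalized function of a supporting divisor, and put $w_p=g(p)\ge0$. Let $B$ be a maximal member of $\cC$. Every F-curve $F_{p,q,X,X'}$ with $Xpq\subset B$ is contracted. By \eqref{eqn:second} and induction, $g=w$ on all subsets of $B$. Hence, by \eqref{eqn:lipschitz},
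\begin{equation}\label{eqn:weak}
w(B)=g(B)=g(B^c)\le w(B^c).
\end{equation}

Suppose that equality holds and $|B^c|\ge3$. Subadditivity then forces $g=w$ on all subsets of $B^c$. For a partition $B^c=A_1\sqcup A_2\sqcup A_3$, we get
\[
D(g)\cdot F_{A_1,A_2,A_3,B}=2w(B^c)-w(B^c)-g(B)=0.
\]
So this curve is contracted, and the complement of one of its four blocks lies in $\cC$. But $B^c\notin\cC$ because $B\cup B^c=[n]$, and $A_i^c\notin\cC$ because $B$ is maximal. Thus \eqref{eqn:weak} is strict when $|B^c|\ge3$.

It remains to treat the members $B$ of size $n-2$. Their complements are pairwise intersecting pairs, so they either share a label or form a triangle. In the first case, increase the weight of one shared label by a small $\epsilon>0$. In the second, increase the weights of the three vertices by $\epsilon$. Either change raises $w(B^c)-w(B)$ by $\epsilon$ for each such $B$, and preserves the other strict inequalities. A further small change makes all weights positive. The inequalities for the maximal members imply those for the others.

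\textsf{Step 2.} (3) $\Rightarrow$ (5).

Let $\cC'$ consist of the members of $\cC$ that are contained in a member of $\cC_{\ge3}$. It differs from $\cC$ only in some pairs, so it defines a smooth assignment equivalent to $Z$. We need weight data $a$ with $a(B)\le1$ for all $B\in\cC_{\ge3}$.

If $w_p\ge w([n])/2$ for some $p$, then $p$ lies in no member of $\cC_{\ge3}$. Take $a_p=1$ and all other weights equal to $1/(n-2)$. Otherwise, let $\mu$ be the largest of the numbers $w_p$ and $w(B)$ with $B\in\cC_{\ge3}$. Then $\mu<w([n])/2$, and $a=w/\mu$ works.

\textsf{Step 3.} (3) $\Leftrightarrow$ (4).

Let $M$ be the matrix with rows indexed by $\cC_{\ge3}$ and columns by $[n]$, where $M_{B,p}=-1$ if $p\in B$ and $M_{B,p}=1$ otherwise. By linear programming duality over $\QQ$, exactly one of two things happens. Either $Mw>0$ for some $w\ge0$, or $y^TM\le0$ for some nonzero $y\ge0$. After a perturbation, the first is (3). After clearing denominators, the second is a list as in (4).
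\end{proof}

\section{Extremal assignments from divisors}\label{sec:main}

In this section we construct the assignments $Z_k$ and prove Theorem \ref{thm:main}.

\subsection{The construction}

Fix a $\QQ$-divisor $D=D(g)$ on $\Mb{m}$. By adding a large multiple of the cut function $|I|(m-|I|)$, we make $g$ \emph{strictly} submodular. This means that the submodular inequality is strict for any two sets that are not nested. Replacing $D$ and $g$ by a small positive multiple, we also assume that $g(i)<1$ for all $i\in[m]$.

Let $k\ge3$ be odd. We replace each label $i$ by a set $C_i$ of $k$ labels, and put $S=C_1\sqcup\dots\sqcup C_m$. For $X\subset S$, write $x_i=|X\cap C_i|$. For rational numbers $1<a_i<1+1/k$, define
\[
c(X,I):=k\,g(I)+\sum_{i\in I}a_i(k-x_i)+\sum_{i\notin I}a_ix_i\qquad(I\subset[m]).
\]
Since $k$ is odd, $k-2x_i\ne0$. So for $I\ne J$ the difference $c(X,I)-c(X,J)$ is a nonconstant affine function of $a$. We fix $a$ outside the finitely many hyperplanes where such a difference vanishes. Then $c(X,\cdot)$ has a unique minimizer, which we call $I(X)$.

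\begin{lemma}\label{lem:I}
We have $I(X^c)=I(X)^c$. If $X\subset X'$, then $I(X)\subset I(X')$. If $|X|\le1$, then $I(X)=\emptyset$.
\end{lemma}

\begin{proof}
The function $X\cup I\mapsto c(X,I)$ is a submodular split function on $S\sqcup[m]$. Its symmetry gives the first claim. For $I=I(X)$ and $I'=I(X')$, submodularity gives
\[
c(X,I)+c(X',I')\ge c(X,I\cap I')+c(X',I\cup I').
\]
So $I\cap I'=I$ by uniqueness. Finally, if $|X|\le1$ and $I\ne\emptyset$, then $c(X,I)\ge k-1>c(X,\emptyset)$.
\end{proof}

For a triple $\tau\in[m]^3$, possibly with repeated entries, we call $X$ \emph{$\tau$-heavy} if at least two entries of $\tau$ lie in $I(X)$, and \emph{$\tau$-light} otherwise. By Lemma \ref{lem:I}, each split has exactly one light side, subsets of light sets are light, and singletons are light. Hence the $\tau$-light sets of size at least two form a contraction indicator. Its assignment $Z^\tau$ selects the vertices that have a $\tau$-heavy branch.

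\begin{definition}
$Z_k:=\bigcap_{\tau\in[m]^3}Z^\tau$. This is an extremal assignment of order $km$.
\end{definition}

\begin{lemma}\label{lem:assigned}
A vertex is assigned by $Z_k$ if and only if it has two branches $B,B'$ with $I(B)\cup I(B')=[m]$.
\end{lemma}

\begin{proof}
As $B$ runs over the branches, the sets $I(B)$ are pairwise disjoint by Lemma \ref{lem:I}. The vertex is assigned exactly when every triple has two entries in one of them. Testing on the triples $(i,i,i)$ shows that they cover $[m]$. Testing on a triple with entries in three different sets shows that at most two of them are nonempty. The converse is clear.
\end{proof}

\subsection{From nef divisors to projective models}

\begin{proposition}\label{prop:forward}
If $D$ is F-nef, then $Z_k$ is F-projective. If $D$ is nef, then $\Mb{km}(Z_k)$ is projective.
\end{proposition}

\begin{proof}
A small change of $g$ preserves strict submodularity and all the sets $I(X)$. So in the nef case we may assume that $D$ is ample, without changing $Z_k$.

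\textsf{Step 1.} A family of divisors.

Let $Y=[m]\sqcup[m]^3$. For positive rational numbers $\delta$ and $s=(s_{p\tau})$, define a split function on $S\sqcup Y$ by
\[
h_s:=c+\delta\sum_{\tau}\sum_{j=1}^3\cut_{\tau_j\tau}+\sum_{p\in S}\sum_\tau s_{p\tau}\,\cut_{p\tau}.
\]
Here $c$ is regarded as independent of the labels in $[m]^3$. The function $h_s$ is submodular, and $D(h_s)$ is the pullback of $kD$ under the forgetful map. Put $N_s:=D(\bar h_s)$. By Theorem \ref{thm:gluing}, $N_s$ is F-nef, and it is semiample if $D$ is ample.

Fix a small $\delta$, and let $s$ range over the rational points of an open box $0<s_{p\tau}<\epsilon$ with $\epsilon\ll\delta$. Then the minimum defining $\bar h_s(X)$ is attained at
\[
Y(X):=I(X)\cup\{\tau\mid X\text{ is $\tau$-heavy}\}.
\]
Thus $\bar h_s$ is an affine function of $s$. The coefficient of $s_{p\tau}$ is the split function $\xi_{p\tau}$ that equals $1$ if $p$ lies on the $\tau$-light side, and $0$ otherwise.

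\textsf{Step 2.} If $v$ is assigned, then $\iota_{P_v}^*N_s=0$.

Take branches $B,B'$ as in Lemma \ref{lem:assigned}. Then $Y=Y(B)\sqcup Y(B')$. Enlarge $B$ by $Y(B)$ and $B'$ by $Y(B')$, and keep the other branches. This gives a partition $\widetilde P$ of $S\sqcup Y$.

The map $X\mapsto Y(X)$ is monotone and commutes with complements. So if $X$ is a union of branches, then $X\cup Y(X)$ is the corresponding union of blocks of $\widetilde P$. It follows that $\iota_{P_v}^*N_s=\iota_{\widetilde P}^*D(h_s)$. This is the pullback of $kD$ under $\Mb{\widetilde P}\to\Mb{m}$. That map is constant, because $[m]$ lies in two blocks of $\widetilde P$.

\textsf{Step 3.} Let $v$ be unassigned, and let $C'\subset\Mb{P_v}$ be an irreducible curve that meets $\Mo{P_v}$. Assume that $D$ is ample or $|P_v|=4$. Then $\iota_{P_v}^*N_s\cdot C'>0$.

Choose $\tau$ such that all branches of $v$ are $\tau$-light. Choose labels $p_1,\dots,p_r$, one from each branch, and set
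\[
e:=\sum_{i<j}\bigl(\xi_{p_i\tau}+\xi_{p_j\tau}-\cut_{p_ip_j}\bigr).
\]
On a split of $P_v$ with $l$ branches on its light side, $e$ takes the value $l(l-1)$. This is zero on the unstable splits and positive on the stable ones. So $\iota_{P_v}^*D(e)$ is an effective divisor supported on the whole boundary. Since $\Mo{P_v}$ is affine, this divisor has positive degree on $C'$. Hence some $\iota_{P_v}^*D(\xi_{p\tau})$ has nonzero degree on $C'$.

Therefore $s\mapsto\iota_{P_v}^*N_s\cdot C'$ is a nonconstant affine function. By Step 1 it is nonnegative on an open box, so it is positive there.

\textsf{Step 4.} Conclusion.

Let $C\subset\Mb{S}$ be an irreducible curve whose general point has dual graph $G$. Assume that $D$ is ample or that $C$ is an F-curve. Then $N_s\cdot C$ is the sum over $v\in V(G)$ of the degrees of $\iota_{P_v}^*N_s$ on the pushforwards of $C$. By Steps 2 and 3 and $(\ast)$, this sum is zero if $\pi_{Z_k}$ contracts $C$, and positive otherwise. So $N_s$ is a supporting divisor, and Lemma \ref{lem:projective} applies when $D$ is ample.
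\end{proof}

\subsection{Recovering the divisor}

We now show that $Z_k$ leaves very little freedom to its supporting divisors. Let $\iota:\Mb{m}\to\Mb{km}$ be the attaching map of the partition $\{C_1,\dots,C_m\}$.

\begin{proposition}\label{prop:rigid}
Suppose that $N_k$ is a supporting divisor for $Z_k$, for infinitely many $k$. Then, after rescaling each $N_k$ by a positive number and passing to a subsequence, $\iota^*N_k$ converges to $D$.
\end{proposition}

\begin{proof}
\textsf{Step 1.} A limit function on the cube.

The group of permutations preserving each $C_i$ preserves $Z_k$. Averaging $N_k$ over this group gives a supporting divisor with the same pullback under $\iota$. So we may assume that $N_k$ is invariant. By uniqueness, its normalized function $g_k(X)$ depends only on $x=(x_1,\dots,x_m)$.

Let $w_i^{(k)}$ be the value of $g_k$ on a singleton in $C_i$. Since $N_k\ne0$, these numbers are not all zero, by \eqref{eqn:lipschitz}. Rescale so that the largest is $1$, and set
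\[
\gamma_k(x/k):=g_k(X)/k.
\]
By \eqref{eqn:lipschitz}, this function on the grid is $1$-Lipschitz for the $\ell^1$-distance. Extend it to a $1$-Lipschitz function on $[0,1]^m$. By the Arzel\`a--Ascoli theorem, we may assume that $\gamma_k$ converges uniformly to a function $\gamma$, and that $w_i^{(k)}\to w_i$. Then $\max_iw_i=1$ and $\gamma(u)=\gamma(\mathbf 1-u)$.

For $I\subset[m]$, put
\[
L_I(u):=g(I)+\sum_{i\in I}(1-u_i)+\sum_{i\notin I}u_i.
\]
Let $R_I$ be the open convex subset of $(0,1)^m$ on which $L_I<L_J$ for all $J\ne I$. The union of the $R_I$ is dense in the cube. We will show that $\gamma=\min_IL_I$.

\textsf{Step 2.} On each $R_I$, $\gamma$ agrees with an affine function $A_I$. Moreover, $A_\emptyset(u)=\sum_iw_iu_i$.

Suppose that $p,q\notin X$ and $I(X)=I(Xpq)$, and put $X'=(Xpq)^c$. Then $I(X)\cup I(X')=[m]$. By Lemma \ref{lem:assigned} and \eqref{eqn:second},
\begin{equation}\label{eqn:flat}
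g_k(Xp)+g_k(Xq)=g_k(X)+g_k(Xpq).
\end{equation}

The difference $c(X,I)/k-L_I(x/k)$ tends to zero uniformly. Fix a closed box in $R_I$. For large $k$, we have $I(X)=I$ whenever $x/k$ lies in the box. In \eqref{eqn:flat} the labels $p$ and $q$ may lie in the same $C_i$ or in different ones. So all second differences of $\gamma_k$ vanish on the grid points of the box, and $\gamma_k$ is affine on these points. Hence $\gamma$ is locally affine on $R_I$, and so affine.

If $I(X)=\emptyset$, the same holds for all subsets of $X$. Then \eqref{eqn:flat} and induction give $g_k(X)=\sum_iw_i^{(k)}x_i$. This yields the formula for $A_\emptyset$.

\textsf{Step 3.} $A_I=L_I$ for every $I$.

Put $z_i=2u_i-1$, so that $L_J-L_\emptyset=g(J)-z(J)$. Take a maximal chain $\emptyset=I_0\subset I_1\subset\dots\subset I_m=[m]$. Let $u^*$ be the point at which $z(I_j)=g(I_j)$ for all $j$. At this point $|z_i|\le g(i)<1$ by \eqref{eqn:lipschitz}, so $u^*$ lies in the open cube.

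Let $J\subset[m]$. If $I_j\setminus I_{j-1}=\{i\}$ and $i\in J$, then submodularity gives $z_i\le g(J\cap I_j)-g(J\cap I_{j-1})$ at $u^*$. Summing, we get $z(J)\le g(J)$. If equality holds, then for every $j$,
\[
g(J)+g(I_j)=z(J\cap I_j)+z(J\cup I_j)\le g(J\cap I_j)+g(J\cup I_j).
\]
By strict submodularity, $J$ is then nested with every $I_j$, so it belongs to the chain.

Thus the functions attaining $\min_JL_J(u^*)$ are exactly $L_{I_0},\dots,L_{I_m}$. The differences $L_{I_j}-L_\emptyset$, for $1\le j\le m$, form a system of affine coordinates centered at $u^*$. So all the $R_{I_j}$ are nonempty, and the closures of $R_{I_j}$ and $R_{I_l}$ share an open piece of the hyperplane $L_{I_j}=L_{I_l}$. Since $\gamma$ is continuous, there are constants $\kappa_{jl}$ with
\[
A_{I_j}-A_{I_l}=\kappa_{jl}\,(L_{I_j}-L_{I_l}).
\]
Adding these relations around a triple of indices and using linear independence, we see that all $\kappa_{jl}$ have the same value $\kappa$. This value does not depend on the chain, because every chain contains $\emptyset$ and $[m]$. Hence $A_I=A_\emptyset+\kappa(L_I-L_\emptyset)$ for all $I$.

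By the symmetry of $\gamma$, we have $A_{[m]}(u)=\sum_iw_i(1-u_i)$. Taking $I=[m]$ gives $\sum_iw_i(1-2u_i)=\kappa\sum_i(1-2u_i)$. So $w_i=\kappa=1$ for all $i$, and $A_I=L_I$.

\textsf{Step 4.} Conclusion.

By continuity, $\gamma=\min_JL_J$ on the closed cube. At the indicator vector of $I$, this gives
\[
\lim_k\frac1k\,g_k\Bigl(\bigcup_{i\in I}C_i\Bigr)=\min_J\bigl(g(J)+|I\triangle J|\bigr)=g(I).
\]
The last equality follows from \eqref{eqn:lipschitz} and $g(i)<1$. Therefore $\frac1k\iota^*N_k\to D(g)=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $D$ is nef or F-nef, apply Proposition \ref{prop:forward}. Conversely, suppose that infinitely many $Z_k$ are F-projective, and choose supporting divisors $N_k$. The classes $\iota^*N_k$ are F-nef, so $D$ is F-nef by Proposition \ref{prop:rigid}. If infinitely many $\Mb{km}(Z_k)$ are projective, then by Lemma \ref{lem:projective} the $N_k$ can be chosen nef. In that case $D$ is a limit of nef classes.
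\end{proof}

\section{Examples}

In the smooth case, condition (4) of Theorem \ref{thm:smooth} can often be checked by inspection.

\begin{example}
The contraction indicator of \cite[Example 11.1]{MSvAX18} contains
\[
\{1,2,5\},\quad\{3,4,5\},\quad\{2,3,6\},\quad\{1,4,6\}.
\]
Each of the six labels lies in two of these four sets, so the model is not projective. In the same way, each of the seven labels lies in at least two of the four maximal sets of \cite[Example 7.14]{MSvAX18}. This replaces both computer calculations for smooth models in that paper.
\end{example}

\begin{example}
Let $n\ge6$ be even. Take all sets $B$ with $2\le|B|<n/2$, together with one set from each complementary pair of size $n/2$. This gives $2^{\binom{n}{n/2}/2}$ contraction indicators. By Theorem \ref{thm:smooth}, each projective one is determined by a chamber of the arrangement of hyperplanes $w(B)=w(B^c)$ in $\mathbb{R}^n$. So at most $2^{n^2}$ of them are projective.
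\end{example}

We turn to singular models.

\begin{proof}[Proof of Corollary \ref{cor:Ftest}]
Let $D$ be F-nef but not nef, as in \cite[Corollary 1.2]{Ale26a}. By Theorem \ref{thm:main}, every $Z_k$ is F-projective, and only finitely many $\Mb{km}(Z_k)$ are projective.
\end{proof}

F-curves give an upper bound for the nef cone. The usual lower bound comes from boundary divisors (see \cite{GM12,Fed14}). Call $N$ \emph{boundary free} if every point of $\Mb{n}$ is avoided by some effective $\QQ$-combination of boundary divisors in the class of $N$. This bound does not detect projectivity either.

\begin{corollary}\label{cor:Pixton}
For every sufficiently large odd $k$, there is an extremal assignment of order $12k$ whose model is projective and which has no boundary free supporting divisor.
\end{corollary}

\begin{proof}
Pixton \cite{Pix13} constructed a nef divisor $D$ on $\Mb{12}$ that is not numerically equivalent to an effective combination of boundary divisors. By Theorem \ref{thm:main}, the associated models are projective.

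Suppose that $N_k$ is a boundary free supporting divisor for $Z_k$. Choose a boundary representative that avoids a point of $\iota(\Mo{12})$. It then avoids all of $\iota(\Mo{12})$, so $\iota^*N_k$ is an effective combination of boundary divisors. Such combinations form a closed cone that does not contain $D$. By Proposition \ref{prop:rigid}, this can happen for only finitely many $k$.
\end{proof}

\begin{thebibliography}{MSvAX18}

\bibitem[Ale26a]{Ale26a}
Valery Alexeev.
\newblock The F-conjecture is false.
\newblock arXiv:2612.44920, 2026.

\bibitem[Ale26b]{Ale26b}
Valery Alexeev.
\newblock Counterexamples to the F-conjecture in positive characteristic.
\newblock arXiv:2612.44928, 2026.

\bibitem[BB24]{BB24}
Vance Blankers and Sebastian Bozlee.
\newblock On compactifications of $\mathcal{M}_{g,n}$ with colliding markings.
\newblock {\em Selecta Math. (N.S.)}, 30(5):104, 2024.

\bibitem[BNO+15]{BNO+15}
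Ning Bao, Sepehr Nezami, Hirosi Ooguri, Bogdan Stoica, James Sully, and Michael Walter.
\newblock The holographic entropy cone.
\newblock {\em J. High Energy Phys.}, 09:130, 2015.

\bibitem[Bur92]{Bur92}
Jean-Fran\c{c}ois Burnol.
\newblock Remarques sur la stabilit\'e en arithm\'etique.
\newblock {\em Internat. Math. Res. Notices}, (6):117--127, 1992.

\bibitem[Fed14]{Fed14}
Maksym Fedorchuk.
\newblock Semiampleness criteria for divisors on $\overline{M}_{0,n}$.
\newblock arXiv:1407.7839, 2014.

\bibitem[FM25]{FM25}
Maksym Fedorchuk and Anton Mellit.
\newblock Symmetric and non-symmetric F-conjectures are equivalent.
\newblock arXiv:2507.12434, 2025.

\bibitem[GJM13]{GJM13}
Noah Giansiracusa, David Jensen, and Han-Bom Moon.
\newblock GIT compactifications of $M_{0,n}$ and flips.
\newblock {\em Adv. Math.}, 248:242--278, 2013.

\bibitem[GM12]{GM12}
Angela Gibney and Diane Maclagan.
\newblock Lower and upper bounds for nef cones.
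\newblock {\em Int. Math. Res. Not. IMRN}, (14):3224--3255, 2012.

\bibitem[Has03]{Has03}
Brendan Hassett.
\newblock Moduli spaces of weighted pointed stable curves.
\newblock {\em Adv. Math.}, 173(2):316--352, 2003.

\bibitem[HHM13]{HHM13}
Patrick Hayden, Matthew Headrick, and Alexander Maloney.
\newblock Holographic mutual information is monogamous.
\newblock {\em Phys. Rev. D}, 87:046003, 2013.

\bibitem[Kee92]{Kee92}
Se\'an Keel.
\newblock Intersection theory of moduli space of stable $n$-pointed curves of genus zero.
\newblock {\em Trans. Amer. Math. Soc.}, 330(2):545--574, 1992.

\bibitem[KM13]{KM13}
Se\'an Keel and James McKernan.
\newblock Contractible extremal rays on $\overline{M}_{0,n}$.
\newblock In {\em Handbook of moduli. Vol. II}, pages 115--130. Int. Press, Somerville, MA, 2013.

\bibitem[MFK94]{MFK94}
David Mumford, John Fogarty, and Frances Kirwan.
\newblock {\em Geometric invariant theory}.
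\newblock Springer-Verlag, Berlin, third edition, 1994.

\bibitem[MSvAX18]{MSvAX18}
Han-Bom Moon, Charles Summers, James von Albade, and Ranze Xie.
\newblock Birational contractions of $\overline{\mathrm{M}}_{0,n}$ and combinatorics of extremal assignments.
\newblock {\em J. Algebraic Combin.}, 47:51--90, 2018.

\bibitem[Pix13]{Pix13}
Aaron Pixton.
\newblock A nonboundary nef divisor on $\overline{M}_{0,12}$.
\newblock {\em Geom. Topol.}, 17(3):1317--1324, 2013.

\bibitem[Smy13]{Smy13}
David Ishii Smyth.
\newblock Towards a classification of modular compactifications of $M_{g,n}$.
\newblock {\em Invent. Math.}, 192(2):459--503, 2013.

\end{thebibliography}

\end{document}
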